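\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\xc}{\operatorname{xc}}
\newcommand{\sxc}{\operatorname{sxc}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\TSP}{\mathrm{TSP}}
\newcommand{\CUT}{\mathrm{CUT}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\title[Face lattices that force large lifts]{Face lattices that force\\ large linear and semidefinite lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

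\begin{abstract}
Combinatorially equivalent polytopes can have very different extension complexities, and the known lower bounds for linear lifts of the matching polytope and for semidefinite lifts of the cut polytope cannot be read from the zero pattern of a slack matrix. We prove that these bounds are nevertheless forced by the face lattice. The cut polytopes of all complete graphs, and the perfect matching and traveling salesman polytopes of complete graphs on at least nine nodes, are projectively unique. In particular, every polytope with the face lattice of the perfect matching polytope has exponential extension complexity, although its rectangle covering number is polynomial. We also construct $0/1$-polytopes all of whose realizations have semidefinite extension complexity exponential in the dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic measure of the complexity of a polytope $P$ is the size of the smallest polytope or spectrahedron that projects onto it. These sizes are the \emph{extension complexity} $\xc(P)$ and the \emph{semidefinite extension complexity} $\sxc(P)$. They are not combinatorial invariants. A regular $n$-gon has extension complexity $O(\log n)$ \cite{BN01}, while a generic one has extension complexity at least $\sqrt{2n}$ \cite{FRT12}. Realizations of a hypersimplex can also differ in this respect \cite{GPS18}, and linear optimization can be easy over one realization of a face lattice and hard over another \cite{Mak16}. So a lower bound proved for one polytope may well fail for others in its combinatorial class.

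The standard bounds that hold for an entire class use only the zero pattern of the slack matrix. For linear lifts the best such bound is the rectangle covering number, introduced by Yannakakis \cite{Yan91} and studied systematically in \cite{FKPT13}. It gives the exponential bound for the cut polytope \cite{FMPTW15}, but it has well-known limits. For the perfect matching polytope of $K_n$ it is only $O(n^4)$, and Rothvoss's bound $2^{\Omega(n)}$ \cite{Rot17} depends on the numerical values of the slacks. For semidefinite lifts of a $d$-polytope, the zero pattern never gives more than $d+1$ \cite{LT12}, and the bound of Lee, Raghavendra and Steurer for the cut polytope \cite{LRS15} again depends on the values. A further combinatorial bound, from the number of facets \cite{GPT13}, is at most polynomial in $d$ for $0/1$-polytopes.

This leaves open whether the lower bounds of \cite{Rot17} and \cite{LRS15} come from the face lattices or from the usual choice of coordinates. Does some polytope with the face lattice of the matching polytope have a linear lift of polynomial size? Does some polytope with the face lattice of the cut polytope have a semidefinite lift of polynomial size? We have not seen these questions recorded as conjectures, but the results above do not decide them. The goal of this paper is to show that the answer to both is no.

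The reason is that there is essentially only one polytope in each of these classes. A polytope is \emph{projectively unique} if all of its realizations are projectively equivalent. In Theorems~\ref{thm:matching}, \ref{thm:tsp} and \ref{thm:cut} we prove that the perfect matching, traveling salesman and cut polytopes of complete graphs are projectively unique, the first two for at least nine nodes. Hence their linear and semidefinite extension complexities are constant on their combinatorial classes. In Theorem~\ref{thm:universal} we show that the lifts of an arbitrary $0/1$-polytope in $\RR^d$ can be bounded from within a face lattice of dimension $4d+23$. It follows that a face lattice of a $0/1$-polytope can force semidefinite lifts of size exponential in the dimension. To our knowledge, no superpolynomial bound of this kind was known.

Projectively unique polytopes have mostly been built for the purpose, as in \cite{McM76} and \cite{AP16}. The second paper makes any algebraic polytope a face of a projectively unique one, but the dimension it needs grows with the number of vertices. Closest to our work are \cite{GMTW20} and \cite{BGT22}. In \cite[Theorem 4.4]{GMTW20}, projective uniqueness is deduced from the vanishing of the binomials attached to the cycles of the vertex-facet non-incidence graph, and \cite{BGT22} applies this to a class of order polytopes. We also pass from cycle binomials to a scaling of rows and columns. That criterion requires a slack matrix that can be scaled to a $0/1$ matrix, and it involves every facet, while the facets of cut and traveling salesman polytopes are not known. We work instead with polynomially many $0/1$ columns, and we obtain their binomials from suitable faces.

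\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:bg} collects what we need about slack matrices and lifts. In Section~\ref{sec:ties} we show how a face can force binomial relations in every realization. Section~\ref{sec:matching} applies this to matching and traveling salesman polytopes, and Section~\ref{sec:cut} to cut polytopes. The lower bounds are derived in Section~\ref{sec:bounds}.

\section{Background: slack matrices and lifts of polytopes}\label{sec:bg}

Let $P$ be a polytope of dimension $d\ge1$ with vertex set $V$. We write $A(P)\subseteq\RR^V$ for the space of affine functions on $P$, recorded by their values at the vertices. It has dimension $d+1$. The zero sets of its nonnegative elements are exactly the vertex sets of the faces of $P$. For a facet, such a function is unique up to a positive multiple, and a matrix having one of these functions for each facet as its columns is a \emph{slack matrix} $S_P$. By Farkas' lemma, every nonnegative element of $A(P)$ is a nonnegative combination of the columns of $S_P$.

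The \emph{nonnegative rank} of a nonnegative matrix $S$ is the least $r$ such that $S_{ij}=\langle a_i,b_j\rangle$ with all $a_i,b_j\in\RR^r_{\ge0}$. Its \emph{psd rank} is defined in the same way, with positive semidefinite $r\times r$ matrices in place of vectors. The nonnegative rank of $S_P$ equals $\xc(P)$ \cite{Yan91}, and its psd rank equals $\sxc(P)$ \cite{GPT13,FMPTW15}. Both ranks are unchanged by positive scalings of rows and columns. Neither increases when we delete rows or multiply on the right by a nonnegative matrix.

The \emph{rectangle covering number} $\rc(P)$ is the least nonnegative rank of a nonnegative matrix with the same support as $S_P$. The corresponding quantity for psd rank is at most $d+1$, since squaring every entry of $S_P$ gives a matrix with the same support and psd rank at most $d+1$.

We use the following polytopes associated with the complete graph $K_n$. The \emph{perfect matching polytope} $\PM_n$, for even $n$, is the convex hull of the incidence vectors of the perfect matchings. The \emph{traveling salesman polytope} $\TSP_n$ and the \emph{cut polytope} $\CUT_n$ are defined likewise from the Hamiltonian cycles, called tours, and from the cuts. The lower bounds that we will transfer to whole combinatorial classes are these.

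\begin{theorem}\label{thm:known}
The following hold.
\begin{enumerate}
\item \cite{Rot17} $\xc(\PM_n)\ge2^{\Omega(n)}$ and $\xc(\TSP_n)\ge2^{\Omega(n)}$.
\item \cite{LRS15} $\sxc(\CUT_n)\ge2^{\Omega(n^{2/13})}$ and $\sxc(\TSP_n)\ge2^{\Omega(n^{1/13})}$.
\item \cite{BDP15} There are sets $X\subseteq\{0,1\}^d$ with $\sxc(\conv X)\ge2^{(1/4-o(1))d}$.
\end{enumerate}
\end{theorem}

A \emph{realization} of $P$ is a polytope $Q$ together with a bijection from $V$ to the vertices of $Q$ that induces an isomorphism of face lattices. Through this bijection we regard $A(Q)$ as a subspace of $\RR^V$. The next lemma is a form of \cite[Corollary 1.5]{GPRT17}. Products of functions on $V$ are taken pointwise.

\begin{lemma}\label{lem:scaling}
Let $Q$ be a realization of $P$. If $\mu A(P)\subseteq A(Q)$ for some positive function $\mu$ on $V$, then $Q$ is projectively equivalent to $P$, and $\operatorname{diag}(\mu)S_P$ is a slack matrix of $Q$. In particular, $\xc(Q)=\xc(P)$ and $\sxc(Q)=\sxc(P)$.
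\end{lemma}

\begin{proof}
Both spaces have dimension $d+1$, so $\mu A(P)=A(Q)$. We may assume that $P$ and $Q$ lie in $\RR^d$. Write the constant function $1$ and the coordinate functions of $Q$ as $\mu\ell_0,\mu\ell_1,\dots,\mu\ell_d$, where the $\ell_i$ form a basis of $A(P)$. Then $\ell_0=1/\mu$ is positive on $V$, hence on $P$. The projective transformation $(\ell_1/\ell_0,\dots,\ell_d/\ell_0)$ takes each vertex of $P$ to the corresponding vertex of $Q$. Finally, if $f$ is a column of $S_P$, then $\mu f$ is a nonnegative element of $A(Q)$ with the same zero set.
\end{proof}

\section{Binomials forced by a face}\label{sec:ties}

Let $Q$ be a realization of $P$ and let $f\in A(P)$ be nonnegative. Since the zero set of $f$ is the vertex set of a face, some nonnegative $u\in A(Q)$ has the same zero set. We call any such $u$ a \emph{companion} of $f$. To apply Lemma~\ref{lem:scaling} we will choose companions for a spanning set of $A(P)$ and show that, up to constants, they all arise by multiplication with one function $\mu$. The relations between them come from the following situation.

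\begin{definition}
Let $f,g\in A(P)$ be nonnegative. A face $G$ of $P$ \emph{ties} $f$ to $g$ if $f=g$ on $G$ and $G\cap\{f=0\}$ is a facet of $G$.
\end{definition}

\begin{lemma}\label{lem:tie}
Suppose that $G$ ties $f$ to $g$, and let $u$ and $w$ be companions of $f$ and $g$ in a realization $Q$. Then $u/w$ is constant on the vertices of $G$ at which $f$ is positive.
\end{lemma}

\begin{proof}
Let $G'$ be the face of $Q$ corresponding to $G$. The restrictions of $u$ and $w$ to $G'$ are nonzero affine functions that vanish on the same facet of $G'$. Hence they are proportional.
\end{proof}

In other words, $u(v)w(v')-u(v')w(v)=0$ for any two such vertices $v$ and $v'$. When $f$ and $g$ define facets of $P$, this is the binomial of a $4$-cycle in the non-incidence graph of \cite{GMTW20}.

\begin{example}
Two different coordinates of the cube $[0,1]^d$ agree on a face only if both are constant on it, so no face ties them. This is consistent with the fact that the cube is not projectively unique for $d\ge3$. The polytopes below have many faces on which two coordinates are forced to agree without being constant.
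\end{example}

We can verify the facet condition as follows.

\begin{lemma}\label{lem:facet}
Let $f$ be an affine function that takes exactly the values $0$ and $1$ on the vertices of a polytope $G$, and put $H=G\cap\{f=0\}$. Suppose that the difference of any two vertices of $G$ outside $H$ lies in the linear span of $H-H$. Then $H$ is a facet of $G$.
\end{lemma}

\begin{proof}
The face $H$ is nonempty and proper, and $G$ lies in the affine hull of $H$ together with any one vertex outside $H$.
\end{proof}

For polytopes of subgraphs of $K_n$, the binomials of pairs of disjoint edges already determine the scaling. Here and below, two edges are \emph{disjoint} if they have no common node, and $x_e$ denotes the coordinate of the edge $e$.

\begin{proposition}\label{prop:edges}
Let $n\ge9$, and let $P$ be the convex hull of the incidence vectors of a family of edge sets of $K_n$, all of the same size. Assume that
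\begin{enumerate}
\item any three pairwise disjoint edges lie in a common member of the family;
\item any two edges of a member are joined by a sequence of edges of that member in which consecutive edges are disjoint.
\end{enumerate}
Let $Q$ be a realization of $P$, and let $u_e$ be a companion of $x_e$ for each edge $e$. Suppose that for all disjoint $e$ and $f$, the ratio $u_e/u_f$ is constant on the members containing both. Then $\mu A(P)\subseteq A(Q)$ for some positive function $\mu$.
\end{proposition}

\begin{proof}
Denote the constant ratio by $\rho(e,f)$. Evaluating at a member given by (1), we get
\begin{equation}\label{eq:triangle}
\rho(e,f)\rho(f,g)=\rho(e,g)\qquad\text{for pairwise disjoint }e,f,g.
\end{equation}
For arbitrary edges $e,e'$ choose an edge $f$ disjoint from both, and set
\[
\sigma(e,e')=\rho(e,f)/\rho(e',f).
\]
This does not depend on $f$. Indeed, by \eqref{eq:triangle} two disjoint choices give the same value. At least five nodes lie outside $e\cup e'$, so for two choices sharing a node there is a third choice disjoint from both.

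Any three edges $e,e',e''$ are disjoint from a common edge $f$, and using this $f$ we see that $\sigma(e,e')\sigma(e',e'')=\sigma(e,e'')$. Hence there are positive numbers $c_e$ with $\sigma(e,e')=c_e/c_{e'}$. If $e$ and $e'$ are disjoint, then \eqref{eq:triangle} gives $\rho(e,e')=\sigma(e,e')=c_e/c_{e'}$.

Now let $v$ be a member of the family. By the last identity and (2), the number $u_e(v)/c_e$ is the same for all edges $e$ of $v$. Call it $\mu(v)$. Then $u_e=c_e\mu x_e$ for every $e$. The functions $x_e$ span $A(P)$, because their sum is a nonzero constant, and the claim follows.
\end{proof}

\section{Matching and traveling salesman polytopes}\label{sec:matching}

We call a vector indexed by the edges of a graph \emph{balanced} if its entries sum to zero over the edges at each node. We need two standard facts about affine hulls.

\begin{lemma}\label{lem:hulls}
Let $m\ge4$.
\begin{enumerate}
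\item \cite{ELP82} For even $m$, the differences of perfect matchings of $K_m$ span the space of balanced vectors.
\item \cite{GP79} The differences of tours of $K_m$ through a fixed edge span the space of balanced vectors that vanish on this edge.
\end{enumerate}
\end{lemma}

The first statement says that $\dim\PM_m=\binom m2-m$. The second says that $\dim\TSP_m=\binom m2-m$ and that $x_e\le1$ defines a facet.

\begin{theorem}\label{thm:matching}
For every even $n\ge10$, the polytope $\PM_n$ is projectively unique.
\end{theorem}

\begin{proof}
Conditions (1) and (2) of Proposition~\ref{prop:edges} clearly hold for perfect matchings. Let $e=ik$ and $f=jl$ be disjoint edges. Let $G$ be the face of $\PM_n$ on which all coordinates at the nodes $i$ and $j$ vanish, except possibly $x_{ik}$, $x_{jl}$ and $x_{ij}$. On $G$ we have
\[
x_e=1-x_{ij}=x_f.
\]
The vertices of $H=G\cap\{x_e=0\}$ are all the perfect matchings containing $ij$. The remaining vertices of $G$ are all the perfect matchings containing $e$ and $f$.

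The difference of two matchings of the second kind is a balanced vector supported on the complete graph on the nodes other than $i$ and $j$. By Lemma~\ref{lem:hulls}(1) it lies in the span of $H-H$. So $H$ is a facet of $G$ by Lemma~\ref{lem:facet}, and $G$ ties $x_e$ to $x_f$. By Lemma~\ref{lem:tie}, in any realization the ratio $u_e/u_f$ is constant on the matchings containing $e$ and $f$. Proposition~\ref{prop:edges} and Lemma~\ref{lem:scaling} complete the proof.
\end{proof}

For tours we use several faces to cover the vertices containing a given pair of edges, and compare the resulting constants.

\begin{theorem}\label{thm:tsp}
For every $n\ge9$, the polytope $\TSP_n$ is projectively unique.
\end{theorem}

\begin{proof}
Any three disjoint edges lie in a tour, and two adjacent edges of a tour are disjoint from a third edge of it. So conditions (1) and (2) of Proposition~\ref{prop:edges} hold. Fix a realization, companions $u_e$ of the coordinates, and two disjoint edges $e$ and $f$. Let $W$ be the set of nodes outside $e\cup f$, so that $|W|\ge5$. As before, it suffices to show that $u_e/u_f$ is constant on the tours containing $e$ and $f$.

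Choose ends $i\in e$ and $j\in f$, and write $e=ik$ and $f=jl$. For distinct $a,b\in W$, let $T(i,j;a,b)$ be the set of tours that contain $e$, $f$, $ia$ and $jb$ and do not contain $ab$. These sets cover the tours through $e$ and $f$. Indeed, deleting $e$ and $f$ from such a tour leaves two paths with $n-2\ge7$ edges in total, each joining an end of $e$ to an end of $f$. One of them has at least four edges, and we take $i,j$ to be its ends and $a,b$ their neighbors on it.

For distinct $a,b,c,d\in W$, consider a tour that visits
\[
a,\ i,\ k,\ c,\ b,\ j,\ l,\ d
\]
in this order and then the remaining $n-8\ge1$ nodes. It lies in
\begin{equation}\label{eq:overlap}
T(i,j;a,b)\cap T(k,l;c,d)\cap T(i,l;a,d).
\end{equation}
In particular, all of these sets are nonempty.

Next we show that $u_e/u_f$ is constant on $T(i,j;a,b)$. Let $G$ be the face of $\TSP_n$ on which $x_{ia}=x_{jb}=1$, $x_{ab}=0$, and all further coordinates at $i$ and $j$ vanish, except possibly $x_{ik}$, $x_{jl}$ and $x_{ij}$. Again $x_e=1-x_{ij}=x_f$ on $G$. The vertices of $H=G\cap\{x_e=0\}$ are the tours containing the path $a,i,j,b$, and the other vertices of $G$ form the set $T(i,j;a,b)$. Replacing the path $a,i,j,b$ by the edge $ab$ identifies the vertices of $H$ with the tours through $ab$ on the nodes other than $i$ and $j$. By Lemma~\ref{lem:hulls}(2), the span of $H-H$ consists of all balanced vectors that vanish on $ab$ and on the edges at $i$ and $j$. The difference of two tours in $T(i,j;a,b)$ is such a vector. Thus $G$ ties $x_e$ to $x_f$ by Lemma~\ref{lem:facet}, and by Lemma~\ref{lem:tie} the ratio $u_e/u_f$ has a constant value $r(i,j;a,b)$ on $T(i,j;a,b)$.

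From \eqref{eq:overlap} we obtain
\begin{equation}\label{eq:constants}
r(i,j;a,b)=r(k,l;c,d)=r(i,l;a,d)
\end{equation}
for all distinct $a,b,c,d\in W$. Since $|W|\ge5$, we can replace one of $a,b$ by another node of $W$ and use the same pair $c,d$ before and after the replacement. So the first equality shows that $r(i,j;a,b)$ is a number $r(i,j)$ independent of $a$ and $b$. Now \eqref{eq:constants} reads $r(i,j)=r(k,l)=r(i,l)$, and exchanging the names of $j$ and $l$ gives $r(i,l)=r(k,j)$. All the constants therefore agree, as required.
\end{proof}

\section{Cut polytopes}\label{sec:cut}

We treat the cut polytope as a member of a larger family, which we will need again in the next section. For a graph $\Gamma$ on $\{1,\dots,n\}$, let $\cQ(\Gamma)$ be the space of functions on $\{0,1\}^n$ spanned by $1$, the $x_i$, and the products $x_ix_j$ over the edges $ij$ of $\Gamma$. For a function $\varphi\colon\{0,1\}^n\to\{0,1\}$, define the $0/1$-polytope
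\[
P(\Gamma,\varphi)=\conv\bigl\{\bigl(x,\ (x_ix_j)_{ij\in E(\Gamma)},\ \varphi(x)\bigr): x\in\{0,1\}^n\bigr\}.
\]
We identify its vertex set with $\{0,1\}^n$, so that $A(P(\Gamma,\varphi))=\cQ(\Gamma)+\RR\varphi$. The polytope $P(\Gamma,0)$ is the Boolean quadric polytope of $\Gamma$. By the \emph{degree} of a function on a cube we mean the degree of the multilinear polynomial representing it.

\begin{definition}
A graph is \emph{$K_4$-connected} if every node and every edge lies in a $4$-clique, and any two $4$-cliques are joined by a sequence of $4$-cliques in which consecutive ones share a triangle.
\end{definition}

The following lemma plays the role of Proposition~\ref{prop:edges}, written additively.

\begin{lemma}\label{lem:fourier}
Let $\Gamma$ be $K_4$-connected, and let $L_e\colon\{0,1\}^n\to\RR$ be a function for each edge $e$. Suppose that $L_{ij}-L_{ik}$ depends only on $x_i,x_j,x_k$ whenever $ijk$ is a triangle. Then there is a function $M$ such that $L_{ij}-M$ depends only on $x_i$ and $x_j$ for every edge $ij$.
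\end{lemma}

\begin{proof}
Expand $L_e=\sum_T\widehat L_e(T)\prod_{t\in T}x_t$ over the subsets $T$ of $\{1,\dots,n\}$. Fix a nonempty $T$, and call an edge or a triangle \emph{free} if its node set does not contain $T$. By hypothesis, $\widehat L_e(T)$ is the same for the three edges of a free triangle. We claim that it is the same for all free edges.

Consider first the free edges of one $4$-clique $C$. If $T\not\subseteq C$ or $|T|\ge3$, then at least three triangles of $C$ are free. If $T\subseteq C$ and $|T|=2$, then two triangles are free, and they contain the five free edges. If $T\subseteq C$ and $|T|=1$, then one triangle is free, and it consists of the three free edges. In every case the free triangles cover the free edges of $C$, and any two of them share an edge. So $\widehat L_e(T)$ is constant on the free edges of $C$. Since $T$ is nonempty, every triangle has a free edge. Two $4$-cliques that share a triangle thus give the same constant, and the claim follows from $K_4$-connectivity.

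Let $\widehat M(T)$ be this common value, put $\widehat M(\emptyset)=0$, and let $M=\sum_T\widehat M(T)\prod_{t\in T}x_t$. Then $L_e-M$ involves only monomials with $T\subseteq e$.
\end{proof}

\begin{proposition}\label{prop:quadric}
Let $\Gamma$ be $K_4$-connected. Suppose that either $\varphi=0$, or $\varphi$ has degree at least three on every subcube obtained by fixing three coordinates. Then for every realization $Q$ of $P(\Gamma,\varphi)$ there is a positive function $\mu$ with $\mu\cQ(\Gamma)\subseteq A(Q)$.
\end{proposition}

\begin{proof}
For an edge $ij$ and $a,b\in\{0,1\}$, let $f_{ij}^{ab}=f_{ji}^{ba}$ be the indicator function of $\{x_i=a,\ x_j=b\}$. These functions span $\cQ(\Gamma)$. Choose a companion $u_{ij}^{ab}=u_{ji}^{ba}$ for each of them. The four companions of an edge have disjoint supports that cover $\{0,1\}^n$, so their sum $U_{ij}$ is positive.

Let $ijk$ be a triangle and let $a,b,c\in\{0,1\}$. The vertices with $x_j+x_k\equiv b+c\pmod 2$ form a face $G$, since the indicator function of the other vertices lies in $\cQ(\Gamma)$. We claim that $G$ ties $f_{ij}^{ab}$ to $f_{ik}^{ac}$. The two functions agree on $G$, and $H=G\cap\{f_{ij}^{ab}=0\}$ is a nonempty proper face of $G$. To see that $H$ is a facet, we show that every affine function $q+\lambda\varphi$, with $q\in\cQ(\Gamma)$, that vanishes on $H$ is a multiple of $f_{ij}^{ab}$ on $G$.

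The face $H$ contains the subcube $\{x_i=1-a,\ x_j=b,\ x_k=c\}$, on which $q$ has degree at most two. By the assumption on $\varphi$, this forces $\lambda\varphi=0$. On $G$ the coordinate $x_k$ equals $x_j$ or $1-x_j$, so the vertices of $G$ form a cube in the remaining coordinates. Replace $x_i$ and $x_j$ by the indicator functions $y_i$ of $\{x_i=a\}$ and $y_j$ of $\{x_j=b\}$. Then $q$ is a multilinear polynomial of degree at most two on this cube that vanishes when $y_i=0$ and when $y_j=0$. Each of its monomials is therefore divisible by $y_iy_j$, so $q$ is a multiple of $y_iy_j=f_{ij}^{ab}$ on $G$. This proves the claim.

By Lemma~\ref{lem:tie}, the ratio $U_{ij}/U_{ik}$ is constant on $\{x_i=a,\ x_j=b,\ x_k=c\}$. As $a,b,c$ were arbitrary, Lemma~\ref{lem:fourier} applies to $L_e=\log U_e$. With $\mu=\exp M$, each quotient $U_{ij}/\mu$ depends only on $x_i$ and $x_j$. This says that $u_{ij}^{ab}$ is a positive multiple of $\mu f_{ij}^{ab}$, and hence $\mu\cQ(\Gamma)\subseteq A(Q)$.
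\end{proof}

\begin{theorem}\label{thm:cut}
The Boolean quadric polytope of every $K_4$-connected graph is projectively unique, and so is $\CUT_n$ for every $n\ge2$.
\end{theorem}

\begin{proof}
The first statement follows from Proposition~\ref{prop:quadric} with $\varphi=0$ and Lemma~\ref{lem:scaling}. For the second, describe a cut of $K_n$ by the indicator vector $x\in\{0,1\}^{n-1}$ of the side not containing the node $n$. The coordinates of $\CUT_n$ become $x_i$ and $x_i+x_j-2x_ix_j$, so $\CUT_n$ is affinely isomorphic to $P(K_{n-1},0)$. The graph $K_{n-1}$ is $K_4$-connected for $n\ge5$. Finally, $\CUT_2$ and $\CUT_3$ are simplices, and $\CUT_4$ is a $6$-polytope with eight vertices. Every $d$-polytope with at most $d+2$ vertices is projectively unique \cite[Exercise 4.8.30]{Gru03}.
\end{proof}

\section{Lower bounds for all realizations}\label{sec:bounds}

We can now answer the two questions from the introduction.

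\begin{corollary}\label{cor:bounds}
Let $P$ be one of the polytopes in Theorems~\ref{thm:matching}, \ref{thm:tsp} and \ref{thm:cut}. Every polytope $Q$ combinatorially equivalent to $P$ satisfies $\xc(Q)=\xc(P)$ and $\sxc(Q)=\sxc(P)$. In particular,
\begin{enumerate}
\item if $Q$ has the face lattice of $\PM_n$, then $\xc(Q)\ge2^{\Omega(n)}$;
\item if $Q$ has the face lattice of $\CUT_n$, then $\sxc(Q)\ge2^{\Omega(n^{2/13})}$;
\item if $Q$ has the face lattice of $\TSP_n$, then $\xc(Q)\ge2^{\Omega(n)}$ and $\sxc(Q)\ge2^{\Omega(n^{1/13})}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Projectively equivalent polytopes have the same slack matrix up to positive scalings of rows and columns \cite[Corollary 1.5]{GPRT17}. The bounds then follow from Theorem~\ref{thm:known}.
\end{proof}

Any improvement of these lower bounds for the standard realizations holds at once for the whole class. Since $\rc(\PM_n)=O(n^4)$, part (1) shows that the least extension complexity in a combinatorial class can be as large as $2^{\Omega(\rc(P)^{1/4})}$. For comparison, it never exceeds $2^{\rc(P)}$, which bounds the number of vertices. The information missing from the support of the slack matrix turns out to be just its rank.

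\begin{corollary}
For $P$ as in Corollary~\ref{cor:bounds}, every nonnegative matrix with the same support and the same rank as $S_P$ is obtained from $S_P$ by positive scalings of rows and columns.
\end{corollary}

\begin{proof}
Scale the rows of the matrix to have sum one. Then the all-ones vector lies in its column span, so it is a slack matrix of a realization of $P$ by \cite[Theorem 2.1]{GMTW20}, which rests on \cite[Theorem 22]{GGKPRT13}. This realization is projectively equivalent to $P$, and \cite[Corollary 1.5]{GPRT17} applies.
\end{proof}

To obtain semidefinite lower bounds that are exponential in the dimension, we apply Proposition~\ref{prop:quadric} to a sparse graph and let $\varphi$ encode an arbitrary $0/1$-polytope.

\begin{theorem}\label{thm:universal}
For every $X\subseteq\{0,1\}^d$ with $|X|\ge2$ there is a $0/1$-polytope $P_X$ of dimension $4d+23$ such that every realization $Q$ of $P_X$ satisfies
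\[
\xc(Q)\ge\xc(\conv X)\qquad\text{and}\qquad\sxc(Q)\ge\sxc(\conv X).
\]
\end{theorem}

\begin{proof}
Put $n=d+7$, and write the points of $\{0,1\}^n$ as $(x,y)$ with $x\in\{0,1\}^d$ and $y\in\{0,1\}^7$. Let $\Gamma$ be the graph on $n$ nodes that consists of a triangle and all edges from this triangle to the other nodes. It has $3n-6$ edges and is $K_4$-connected. Let $\varphi(x,0)$ be $1$ if $x\in X$ and $0$ otherwise, and for $y\ne0$ let $\varphi(x,y)$ be the parity of $y_1+\dots+y_7$.

After any three coordinates are fixed, at least four coordinates of $y$ remain free. Set one of them to $1$, keep three others free, and fix everything else. On the resulting $3$-cube $\varphi$ is the parity function or its complement, which has degree three. So Proposition~\ref{prop:quadric} applies to $P_X=P(\Gamma,\varphi)$. Moreover $\varphi\notin\cQ(\Gamma)$, and hence $\dim P_X=n+(3n-6)+1=4d+23$.

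Let $Q$ be a realization of $P_X$, and take $\mu$ as in Proposition~\ref{prop:quadric}. The nonnegative affine function $1-\varphi+y_1+\dots+y_7$ has zero set $X\times\{0\}$. Let $w\in A(Q)$ be a companion of it. If $\ell(x)\ge0$ is a facet inequality of $\conv X$, then $\ell\in\cQ(\Gamma)$, so $\mu\ell\in A(Q)$. For large $t$ the function $\mu\ell+tw$ is nonnegative at all vertices, and is therefore a nonnegative combination of the columns of $S_Q$. On $X\times\{0\}$ it equals $\mu\ell$.

Thus, if $S'$ is the submatrix of $S_Q$ with rows indexed by $X\times\{0\}$, there is a nonnegative matrix $N$ such that $S'N$ is a positive row scaling of a slack matrix of $\conv X$. The nonnegative rank and the psd rank of $S'N$ are at most those of $S_Q$, which gives both inequalities.
\end{proof}

\begin{corollary}\label{cor:exponential}
For infinitely many $D$ there is a $D$-dimensional $0/1$-polytope all of whose realizations have semidefinite extension complexity at least $2^{(1/16-o(1))D}$.
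\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:universal} to the sets in Theorem~\ref{thm:known}(3), with $D=4d+23$.
\end{proof}

A $D$-dimensional $0/1$-polytope has at most $2^D$ vertices, so this is best possible up to the constant in the exponent. The support of the slack matrix gives at most $D+1$ for the same polytopes.

\section{Conclusion}\label{sec:conclusion}

For the three families considered here, the face lattice determines the geometry up to a projective transformation, and with it the size of the smallest lifts. Our arguments used complete graphs to supply enough faces that tie coordinates together. For other graphs the picture is different: the perfect matching polytope of a disjoint union of three $4$-cycles is a $3$-cube, which is not projectively unique.

\begin{problem}
Which graphs have a projectively unique perfect matching polytope? Which have a projectively unique cut polytope?
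\end{problem}

For polygons, a change of realization can reduce the extension complexity exponentially. We do not know whether a comparable reduction can occur for $0/1$-polytopes.

\begin{problem}
Is the extension complexity of a $0/1$-polytope bounded by a polynomial in the least extension complexity of its realizations?
\end{problem}

Finally, the sets $X$ behind Corollary~\ref{cor:exponential} come from a counting argument, and the constant $1/16$ reflects both that argument and the density of the graph $\Gamma$.

\begin{problem}
What is the largest $c$ for which the face lattice of a $D$-dimensional $0/1$-polytope can force semidefinite extension complexity $2^{(c-o(1))D}$?
\end{problem}

\end{document}
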